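# Scale separated vacua without a DGKT dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known scale-separated AdS₄ vacua of massless type IIA are T-dual to DGKT-CFI vacua. We construct infinite families that are not. They arise on elliptic fibrations with a metric flux along the fibre, once we add a non-exact $H$-flux, which the tadpole condition does not bound. The four- and six-form fluxes then vanish on-shell, and the equations of the 4d EFT can be solved in closed form at leading order in the large-flux expansion. For positive Euler number, the $\zeta(3)$ term in the complex structure prepotential stabilises all saxions. We prove that the vacua persist at finite flux and satisfy the Breitenlohner-Freedman bound. They display weak coupling and parametric scale separation, and for $h^{2,1}=1$ they have no massless scalars. They are metastable, with membranes of charge-to-tension ratio $\sqrt2$.

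## 1 Introduction and summary

It remains under debate whether string theory has AdS vacua whose radius is parametrically larger than the compactification scale [1]. The best studied four-dimensional candidates are the DGKT-CFI vacua of massive type IIA [2]. They combine O6-planes with a Romans mass, and this has motivated a search for examples in the massless theory. Two T-dualities map the toroidal models to massless compactifications on the Iwasawa manifold [3], where scale-separated families were identified in [4]. Carrasco, Coudarchet, Marchesano and Prieto [5] extended these families to elliptic fibrations with metric fluxes, and raised the possibility of families that are not T-dual to the known ones.

Later work has addressed the M-theory lift [6], anisotropic scalings [7], smooth backgrounds [8], holographic consistency [9] and three-dimensional analogues [10]. To our knowledge, all the parametrically scale-separated AdS₄ vacua of massless IIA found so far are still T-duals of DGKT-CFI vacua. In particular, their superpotential depends on a single combination of complex structure fields, and $h^{2,1}$ axions stay massless.

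In this paper we construct families outside this class, using the same 4d EFT as [5]. We assume that:

1. $X_6$ is a flat elliptic fibration with a metric flux $f_\mu$ along the fibre.
2. The underlying Calabi–Yau has Euler number $\chi>0$. Its complex structure is described by the polynomial large complex structure prepotential, and the orientifold is mirror to type I.
3. The flux $f_\mu$ is aligned with a ray of the mirror Kähler cone, and the invariant $I$ defined in (4.8) obeys $I\le18$.

We then find AdS₄ vacua labelled by two unbounded integers $n\gg1$ and $p$, at fixed tadpole, with
$$R_{\rm AdS}M_{\rm KK}\sim\sqrt n\,,\qquad g_s\sim\frac{\sqrt p}{n}\,,\qquad t^{\rm fibre}\sim p\,,\qquad t^{\rm base}\sim np\,. \tag{1.1}$$
Their NS flux matrix has rank two, so they are not T-dual to any DGKT-CFI vacuum. Exactly $h^{2,1}-1$ axions are massless. One scalar is a tachyon above the Breitenlohner-Freedman (BF) bound, and all other closed-string scalars have positive mass squared. We also give an example with $h^{2,1}=1$ in which the flux cancels the O6-plane charge without D6-branes.

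These vacua lie outside the F-term Ansatz of [5, 11], which forces the $H$-flux to be parallel to the metric flux. They can be viewed as deformations of no-scale vacua with torsion [12]. Breaking no-scale structure with the $\zeta(3)$ term is a familiar idea [13]. Here that term is part of the classical periods of the threefold, and it balances flux terms without any non-perturbative effect.

As in [5], sources are smeared and the SU(3)-structure manifold is specified by its topological data. We do not construct a localised 10d solution. The condition $\chi>0$ excludes the smooth Weierstrass models of [5], so we treat general fibrations with reducible fibres. Whether such fibres are geometrically resolved depends on the fluxes, as explained in section 5.

The paper is organised as follows. Section 2 sets up the potential and section 3 finds the new branch of vacua. Section 4 solves for the complex structure moduli. Section 5 builds the infinite families, and section 6 analyses their stability. Appendix A proves the inequalities used there.

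## 2 Metric fluxes on elliptic fibrations

We follow the conventions of [5] with $\ell_s=1$, and measure the potential in Planck units. The chiral fields are $T^a=b^a+it^a$ and $U^\mu=\xi^\mu+iu^\mu$. The Kähler potential is $K=-\log 8\mathcal V+K_Q(u)$, where $\mathcal V=\frac16\mathcal K_{abc}t^at^bt^c$. We denote the field space metrics by $g_{ab}=\frac14\partial_a\partial_bK$ and $c_{\mu\nu}=\frac14\partial_\mu\partial_\nu K$.

Let us split the Kähler index as $a=\{L,A,\alpha\}$. Here $t^L$ is the area of the fibre, $A$ labels classes pulled back from the base, and $\alpha$ labels the remaining classes, which have degree zero on the fibre. The only non-closed two-form is $\omega_L$, with $\mathrm d\omega_L=-f_\mu\beta^\mu$. Without Romans mass the superpotential is
$$W=e_0+e_aT^a+\tfrac12\mathcal K_{abc}m^aT^bT^c+(h_\mu+f_\mu T^L)U^\mu\,, \tag{2.1}$$
and the tadpole condition reads
$$m^Lf=4[\Pi_{\rm O6}]-[\Pi_{\rm D6}]\,. \tag{2.2}$$
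Neither $m^A$ nor $h_\mu$ enters (2.2). We take $m^L>0$.

The triple intersections can be put in a normal form. The volume is $\frac12t^L\eta_{AB}t^At^B$ plus terms at most linear in $t^A$, where $\eta$ is the intersection form of the base. We define $y^\alpha=t^\alpha-(m^\alpha/m^L)t^L$ and complete the square in $t^A$. This gives
$$\mathcal V=\tfrac12t^L\eta_{AB}t^At^B-\tfrac12\gamma_{\alpha\beta}(t^A)\,y^\alpha y^\beta+P(t^L,y)\,, \tag{2.3}$$
with $P$ a cubic and $\gamma$ linear in $t^A$. For a flat fibration, $\gamma$ is positive definite in the Kähler cone of the base, by the Hodge index theorem. In this basis $m^\alpha=0$, while $m^A$ has been shifted by a fixed amount. The Weierstrass models of [5] have no $y^\alpha$ and $P=c_1^2(t^L)^3/24$.

For any covector $\rho_\mu$ let us write
$$S_\rho=\rho_\mu u^\mu\,,\qquad \langle\rho,\rho'\rangle=\tfrac14c^{\mu\nu}\rho_\mu\rho'_\nu\,,\qquad |\rho|^2=\langle\rho,\rho\rangle\,.$$
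The F-term potential of [5, 11] is then $V=4e^K(V_0+V_1)$, with
$$V_0=\mathcal V^2m^am^b\partial_a\partial_bK+|\hat h|^2+(t^L)^2|f|^2+\left(\tfrac14g^{LL}-(t^L)^2\right)S_f^2-2\mathcal Vm^LS_f\,, \tag{2.4}$$
$$V_1=\rho_0^2+\tfrac14g^{ab}\rho_a\rho_b\,. \tag{2.5}$$
The flux-axion polynomials are
$$\hat h_\mu=h_\mu+b^Lf_\mu\,,\qquad \rho_a=e_a+\mathcal K_{abc}m^bb^c+\delta^L_af_\mu\xi^\mu\,,$$
$$\rho_0=e_0+e_ab^a+\tfrac12\mathcal K_{abc}m^ab^bb^c+\hat h_\mu\xi^\mu\,.$$

## 3 A new class of 4d vacua

### 3.1 4d analysis

The massless vacua of [5] have $h\propto f$ and $\rho_0\neq0$. Let us instead take $h$ and $f$ linearly independent, and $m^A$ a large ample class.

The equations $\rho_A=\rho_\alpha=0$ fix $b^A$ and $b^\alpha$, because $m^L\eta_{AB}$ and $\gamma_{\alpha\beta}(m)$ are invertible. Then $\rho_L=0$ fixes $f_\mu\xi^\mu$, and $\rho_0=0$ fixes $\hat h_\mu\xi^\mu$. The other $h^{2,1}-1$ axions $\xi^\mu$ do not appear in $V$. Since $V_1$ is a sum of squares that now vanish, it remains to extremise $e^KV_0$ with respect to the saxions and $b^L$.

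For now we set $P=0$, and we restore it in section 5. We write $t^A=\lambda m^A+y_\perp^A$ with $\eta_{AB}m^Ay_\perp^B=0$. The potential has no terms linear in $y_\perp$ or $y^\alpha$, so we set both to zero. Then $g^{LL}=4(t^L)^2$ and
$$V_0=M^2+2\tilde M^2+|\hat h|^2+(t^L)^2|f|^2-2Mt^LS_f\,, \tag{3.1}$$
where $M=\frac12m^L\eta_{AB}t^At^B$ and $\tilde M=\mathcal V/\lambda$.

Let $D=e^{-K_Q/4}$ be the overall scale of the $u^\mu$, and define the dimensionless quantities
$$F=\frac{t^Lf}{M}\,,\qquad H=\frac{\hat h}{M}\,,\qquad \sqrt q=\frac{\tilde M}{M}=\frac{t^L}{\lambda m^L}\,,\qquad \mathcal U=\frac{V_0}{M^2}\,. \tag{3.2}$$
Thus $\mathcal U=1+2q+|F|^2+|H|^2-2S_F$. We have $M\propto\lambda^2$, $\tilde M\propto t^L\lambda$ and $e^{-K}\propto t^L\lambda^2D^4$. The equations for $t^L$, $\lambda$, $D$ and $b^L$ are therefore
$$4q+2|F|^2-2S_F=\mathcal U\,,\qquad 2+2q-2S_F=\mathcal U\,,$$
$$|F|^2+|H|^2-S_F=2\,\mathcal U\,,\qquad \langle F,H\rangle=0\,.$$
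Their solution is
$$|F|^2=1-q\,,\qquad |H|^2=q\,,\qquad S_F=1+\tfrac43q\,,\qquad \langle F,H\rangle=0\,,\qquad \mathcal U=-\tfrac23q\,. \tag{3.3}$$
The vacuum energy is negative for any $K_Q$. The remaining equations are
$$\nabla\left(|F|^2+|H|^2-2S_F\right)=0\,, \tag{3.4}$$
where $\nabla$ acts on the complex structure moduli at fixed $D$.

### 3.2 10d interpretation

The polynomials $\rho_a$ and $\rho_0$ are the gauge invariant fluxes $G_4$ and $G_6$. Hence these vacua have $G_0=G_4=G_6=0$, and are supported by $G_2$, the NS three-form, the curvature and the O6-planes. The exact three-forms in our basis are the multiples of $f_\mu\beta^\mu$, so the NS flux is non-trivial in cohomology. Supersymmetry would require both $\hat h_\mu$ and $f_\mu$ to be proportional to $\partial_\mu K$ [11], and is therefore broken.

T-duality along the fibre acts on $(h_\mu,f_\mu)$ as on an $SL(2,\mathbb Z)$ doublet. More generally, a duality of the Kähler sector acts linearly on the rows of the NS flux matrix and preserves its rank. This rank is one for all DGKT-CFI vacua and their duals, and two in our case. The number of massless axions distinguishes the two classes as well.

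## 4 Moduli stabilisation at large complex structure

### 4.1 The solution

Let $k(\tau)=\frac16k_{ijk}\tau^i\tau^j\tau^k$ be the cubic form of the mirror threefold, and define
$$c_\chi=\frac{\zeta(3)\chi}{2(2\pi)^3}\,,\qquad A=k+\frac{c_\chi}2\,,\qquad \epsilon=\frac{c_\chi}{2k}\,.$$
For the orientifold mirror to type I [14], the periods and their duals are, up to exponentially small terms,
$$u^\mu=\frac{D}{\sqrt A}\left(k+2c_\chi,\ \tau^i\right),\qquad -\partial_\mu K_Q=\frac1{D\sqrt A}\left(1,\ \partial_ik\right). \tag{4.1}$$
We use the corresponding basis $f_\mu=(f_0,f_i)$ for the fluxes. Differentiating (4.1) gives
$$4c_{\mu\nu}\mathrm du^\mu\mathrm du^\nu=4(\mathrm d\log D)^2+G_{ij}\mathrm d\tau^i\mathrm d\tau^j\,,\qquad G_{ij}=-\partial_i\partial_j\log A\,.$$
It follows that $|\rho|^2=\frac14S_\rho^2+G^{ij}\partial_iS_\rho\partial_jS_\rho$.

We take $f_0>0$ and assume that $f_i$ is a positive multiple of $\partial_ik$ along some ray of the mirror Kähler cone. For $h^{2,1}=1$ this only requires $f_1>0$. We choose $h$ in the plane spanned by $(1,0)$ and $(0,f_i)$. On the ray, the components of (3.4) transverse to it then vanish identically.

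Let $x$ be the proper length along the ray, and let a prime denote $\mathrm d/\mathrm dx$. If $\tau$ is the overall scale of the $\tau^i$, then
$$\mathrm dx=\frac{\sqrt{3(1-2\epsilon)}}{1+\epsilon}\,\mathrm d\log\tau\,,\qquad \epsilon\propto\tau^{-3}\,.$$
Direct substitution shows that both $\tau/\sqrt A$ and $(k+2c_\chi)/\sqrt A$ obey
$$S''=CS'+\tfrac14S\,,\qquad C=\frac{(1+\epsilon)^2}{\sqrt3\,(1-2\epsilon)^{3/2}}\,. \tag{4.2}$$
A covector in our plane has orthonormal components $(\rho_\parallel,\rho_\perp)=(S_\rho/2,S_\rho')$. By (4.2), $\rho_\parallel'=\rho_\perp/2$ and $\rho_\perp'=\rho_\parallel/2+C\rho_\perp$, so that
$$(|\rho|^2)'=2\rho_\parallel\rho_\perp+2C\rho_\perp^2\,,\qquad (|\rho|^2)''=|\rho|^2+2C(|\rho|^2)'+2C'\rho_\perp^2\,. \tag{4.3}$$

Let us introduce the polynomials
$$r=27-60q-16q^2\,,\qquad \Delta=27-78q+68q^2+32q^3\,.$$
Equations (3.3) are solved by
$$F=\sqrt{1-q}\,(\cos\theta,\sin\theta)=\tfrac16\left(3+4q,\ \sqrt r\right),\qquad H=\pm\sqrt q\,(-\sin\theta,\cos\theta)\,. \tag{4.4}$$
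In particular $\Sigma\equiv F_\perp^2+H_\perp^2=\Delta/[36(1-q)]$. Equation (3.4) becomes $F_\parallel F_\perp+H_\parallel H_\perp+C\Sigma=F_\perp$, that is
$$C=\frac{\sqrt r\,(3-4q+8q^2)}{\Delta}=\frac1{\sqrt3}\left(1+\frac49q+\dots\right). \tag{4.5}$$

For $0<q\le1/15$ the right-hand side exceeds $1/\sqrt3$, as shown in appendix A. Comparing with (4.2), we obtain a unique $\epsilon(q)>0$. This is where $\chi>0$ is needed.

Finally, the angle $\theta$ must match the flux, $\tan\theta=2S_f'/S_f$. In terms of $\varrho=f_i\tau^i/(f_0k)$ this condition is
$$\frac{\sqrt r}{3+4q}=\frac1{\sqrt{3(1-2\epsilon)}}\left[\frac{2(1+\epsilon)(3+\varrho)}{1+4\epsilon+\varrho}-3\right]. \tag{4.6}$$
Clearing denominators gives a linear equation, which defines $\varrho(q)$. At small $q$,
$$\epsilon=\tfrac4{45}q+O(q^2)\,,\qquad \varrho=\tfrac32q+O(q^2)\,. \tag{4.7}$$
The combination
$$I\equiv\frac{\varrho^3}{\epsilon^2}=\frac{4\,(f_i\tau^i)^3}{f_0^3\,c_\chi^2\,k(\tau)} \tag{4.8}$$
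is constant along the ray, so it is determined by the flux. Substituting into (4.2), (4.5) and (4.6) gives the following values.

| $q$ | $\epsilon$ | $\varrho$ | $I(q)$ |
|---|---|---|---|
| $1/20$ | $0.00537$ | $0.0762$ | $15.3$ |
| $3/50$ | $0.00665$ | $0.0918$ | $17.5$ |
| $1/15$ | $0.00755$ | $0.1024$ | $18.9$ |

The function $I(q)$ is continuous, and it tends to zero with $q$ by (4.7). Hence every flux with $0<I\le18$ gives a solution with $0<q<1/15$.

The condition $\epsilon=\epsilon(q)$ fixes the $\tau^i$, and the other moduli are
$$b^L=-\frac{\langle f,h\rangle}{|f|^2}\,,\qquad t^L=\sqrt{\frac{1-q}{q}}\,\frac{|\hat h|}{|f|}\,,\qquad t^A=\frac{t^L\,m^A}{\sqrt q\,m^L}\,,\qquad S_f=\left(1+\tfrac43q\right)\frac{M}{t^L}\,. \tag{4.9}$$
The first two expressions are independent of $D$, and the last one fixes it. Notice that $q$ and $\tau^i$ do not depend on the unbounded fluxes.

### 4.2 An example without D6-branes

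Since $f$ is bounded by the tadpole, one should check that $I\le18$ is compatible with an actual O6-plane class. Let $Y$ be the degree ten hypersurface in $\mathbb P^4_{(1,1,1,2,5)}$. It has $k=\tau^3/6$, second Chern number $c_2=34$ and Euler number $-288$ [15]. Its mirror has $h^{2,1}=1$ and $\chi=288$, so $c_\chi\simeq0.698$. The mirror is birational to
$$X_1+\dots+X_5=1\,,\qquad X_1X_2X_3X_4^2X_5^5=z\,.$$
Fixing $X_4$ and $X_5$ leaves a plane cubic with rational points at infinity. This threefold is thus elliptically fibered, and we take an equidimensional model [16]. For real $z$, complex conjugation preserves the fibration.

Mirror symmetry relates $4[\Pi_{\rm O6}]$ to the O9-plane charge $32\sqrt{L(TY/4)}=32(1-c_2/48)$ [17]. Its period is proportional to $k+2c_\chi+c_2\tau/48$. Choosing $m^L=2$ and $f=2[\Pi_{\rm O6}]$ solves (2.2) without D6-branes, and gives $f_1/f_0=17/24$. Then
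$$I=\frac{24}{c_\chi^2}\left(\frac{17}{24}\right)^3\simeq17.5\,,\qquad q\simeq0.06\,,\qquad \tau\simeq6.8\,. \tag{4.10}$$
The terms neglected in the periods are controlled by $e^{-2\pi\tau}<10^{-18}$. In this example all scalars are massive.

## 5 Scaling symmetry and scale separation

Let us now restore $P$ and consider the fluxes
$$m^A=n\,\bar m^A+O(1)\,,\qquad h_\mu=p\,\bar h_\mu\,, \tag{5.1}$$
with $n,p\in\mathbb N$. Here $\bar m$ is any ample class of the base, and $\bar h$ is any integer vector in the plane of section 4 that is not parallel to $f$. The tadpole is independent of $n$ and $p$.

We rescale the chiral fields as
$$T^L\to p\,T^L\,,\qquad T^A\to np\,T^A\,,\qquad Y^\alpha\to\sqrt n\,p\,Y^\alpha\,,\qquad U^\mu\to n^2p\,U^\mu\,, \tag{5.2}$$
where ${\rm Im}\,Y^\alpha=y^\alpha$. Up to overall constants, this returns the same 4d theory with fluxes $m^A/n$ and $\bar h$. The values of $e_0$ and $e_a$ change, but they only shift the axions. The one remaining difference is that each monomial $(t^L)^{3-j}y^j$ of $P$ is multiplied by $n^{j/2-2}$.

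The rescaled theory is therefore independent of $p$. It depends smoothly on $n^{-1/2}$ and $m^A/n$, and for $n\to\infty$ it becomes the theory with $P=0$. In section 6 we show that the Hessian of $e^KV_0$ at our solution is non-degenerate. By the implicit function theorem, there is a vacuum for all sufficiently large $n$ and all $p$, and its spectrum converges to the one for $P=0$. For the same reason the vacuum survives sufficiently small corrections to the periods.

Undoing (5.2), we find $t^L\sim p$, $t^A\sim np$, $D\sim n^2p$ and $V\sim-n^{-6}p^{-3}$. In string units $M_{\rm P}\sim D$ and $g_s\sim\sqrt{\mathcal V}/D$. As in [5] we estimate $M_{\rm KK}\sim(t^A)^{-1/2}$. The complex structure only affects the coefficient, since it does not scale. We obtain
$$R_{\rm AdS}\sim n\sqrt p\,,\qquad M_{\rm KK}^{-1}\sim\sqrt{np}\,,\qquad g_s\sim\sqrt p/n\,,$$
which proves (1.1). For $1\ll p\ll n^2$ the fibre and the base are large, the coupling is weak, and the scales are parametrically separated. All scalar masses are of order $R_{\rm AdS}^{-1}$, with coefficients that stay bounded as $n$ and $p$ grow.

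The only monomial of $P$ that generates a term linear in $y$ is $(t^L)^2y$, whose rescaled coefficient is $n^{-3/2}$. It follows that
$$\frac{t^\alpha}{t^L}=\frac{m^\alpha}{m^L}+O(1/n)\,.$$
If this point lies inside the Kähler cone, all the fibre components are large. Otherwise some of them remain unresolved, as happens for the orbifold examples of [5]. We have not determined the Kähler cone of the example in section 4.2.

## 6 Stability

Let $\mathcal H$ be the second variation of $V$ divided by $4e^KM^2$, and let $\|\cdot\|^2$ be the norm defined by $\partial\partial K$. Since $\mathcal U=-2q/3$, a mass eigenstate has
$$m^2R_{\rm AdS}^2=\frac{9\,\mathcal H}{q\,\|\cdot\|^2}\,. \tag{6.1}$$
The BF bound is then the condition $\mathcal H+\frac q4\|\cdot\|^2\ge0$.

The term $V_1$ adds a non-negative piece to $\mathcal H$. This piece is positive definite in the coordinates $(\rho_0,\rho_a)$, which replace the corresponding axions. It is thus enough to analyse $V_0$. Throughout this section $0<q\le1/15$, unless stated otherwise.

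### 6.1 The universal sector

Let us consider the variations $l=\delta\log t^L$, $w=\delta\log\lambda$, $d=\delta\log D$ and $\beta=\delta b^L/t^L$, together with the displacement $x$ along the ray. Their norm is $l^2+2w^2+4d^2+x^2+\beta^2$. From (3.1),
$$\frac{V}{4e^KM^2|_{\rm vac}}=e^{-l-2w-4d}\left[e^{4w}+2q\,e^{2l+2w}+e^{2d}|H+\beta F|^2+e^{2d+2l}|F|^2-2e^{l+2w+d}S_F\right],$$
where the norms and $S_F$ depend on $x$. Expanding to second order, and using (3.3), (3.4) and (4.3), we find
$$\begin{aligned}\mathcal H={}&2Z^2+q\left(2l^2+8lw+8d^2-8ld\right)-4(|H|^2)'\,lx\\&+\left(1-F_\parallel+2CF_\perp-2F_\perp^2+2C'\Sigma\right)x^2+2(1-q)\beta^2+4\langle F,H\rangle'\beta x\,,\end{aligned} \tag{6.2}$$
with $Z=d-2w+l+F_\perp x$. Equations (4.3)–(4.5) give
$$(|H|^2)'=-\frac{2qF_\perp(3+4q)(3-10q)}{\Delta}\,,\qquad \langle F,H\rangle'=\pm\sqrt{q(1-q)}\;\mathcal P\,,\qquad \mathcal P=\frac{4q(54-87q-16q^2)}{3\Delta}\,.$$

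We now trade $w$ for $Z$ and complete the squares in $Z$ and $\beta$:
$$\frac{\mathcal H}q=\frac2q(Z-ql)^2+\frac{2(1-q)}q\left(\beta+\frac{\langle F,H\rangle'}{1-q}x\right)^2+8d^2-4ld+(6-2q)l^2+2\mathcal A\,lx+\mathcal B\,x^2\,. \tag{6.3}$$
The two coefficients are
$$\mathcal A=\frac{\sqrt r\,(45-114q-12q^2+32q^3)}{3\Delta}\,,\qquad \mathcal B=\frac{1-F_\parallel+2CF_\perp-2F_\perp^2+2C'\Sigma}{q}-2\mathcal P^2\,.$$
In appendix A we prove that
$$\tfrac{25}3(1-2q)\le\mathcal A^2\le\tfrac{25}3\left(1-\tfrac32q\right),\qquad \tfrac43-\tfrac52q\le\mathcal B\le\tfrac43\,. \tag{6.4}$$

Completing the square in $d$ leaves a quadratic form in $(l,x)$ with determinant
$$\left(\tfrac{11}2-2q\right)\mathcal B-\mathcal A^2\le-1+14q<0\,.$$
Hence the Hessian is non-degenerate in this sector and has exactly one negative direction.

To test the BF bound we add $\frac14(l^2+4d^2+x^2)$ to (6.3). Omitting the rest of the norm can only lower the result. Completing the square in $d$ now leaves a form with positive diagonal entries and determinant
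$$\left(\tfrac{209}{36}-2q\right)\left(\mathcal B+\tfrac14\right)-\mathcal A^2\ge0.85-5.2\,q>0\,.$$
The tachyon therefore lies strictly above the BF bound.

For $q\to0$ the modes $Z$ and $\beta$ become heavy. The three light modes are described by
$$\frac{\mathcal H}{q}=6l^2-4ld+8d^2+\tfrac{10}{\sqrt3}lx+\tfrac43x^2\,,\qquad 2w=d+l+\tfrac{\sqrt3}2x\,.$$
Their masses $\mu=m^2R^2_{\rm AdS}$ solve
$$8\mu^3-465\mu^2+4266\mu+5832=0\,,\qquad \mu\simeq-1.205,\ 13.07,\ 46.26\,.$$
These correspond to non-integer conformal dimensions. Such dimensions also occur in a non-supersymmetric DGKT branch [18], but there they do not depend on the fluxes, whereas (6.3) does through $q$.

The same equations apply to the Iwasawa orientifold with $u^0=u^1$ and $u^2=u^3$, for which $C=0$. This gives an explicit toroidal member of the new branch, with $r=0$ and $q=(3\sqrt{37}-15)/8$. It is however unstable. If we vary $x$ and $\beta$ while keeping $V_1=0$, the norm is $x^2+[1+2q+4q^2/(1-q)]\beta^2$. The BF form is then $0.33x^2\pm1.96\beta x+1.48\beta^2$, which is indefinite.

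### 6.2 The remaining directions

The first derivatives along the remaining saxions vanish throughout the locus considered above, so these fields do not mix with the universal sector.

**Kähler moduli.** Each of the fields $y_\perp$ and $y^\alpha$ enters the volume as $\delta\mathcal V=-\frac12\gamma(t)y^2$, with $\gamma$ linear. Its norm is $Y^2=\gamma(t) y^2/\mathcal V$. Let us define $\nu=\mathcal V\gamma(m)/(M\gamma(t))$, which equals $1$ for $y_\perp$ and $\sqrt q$ for $y^\alpha$.

Inverting the metric shows that $g^{LL}=4(t^L)^2$ is not corrected at order $y^2$. In units of $M^2Y^2$, the variation of the potential then has three contributions:

- the first term of (2.4) gives $-(1+2\sqrt q)\nu+2\sqrt q+q$;
- the last term of (2.4) gives $S_F$;
- the factor $e^K$ gives $\mathcal U/2$.

Adding them and using (3.3),
$$\mathcal H=2\left[(1+2\sqrt q)(1-\nu)+2q\right]Y^2\,.$$
Thus $m^2R^2_{\rm AdS}=36$ for the base moduli and $m^2R^2_{\rm AdS}=18(1+\sqrt q)/q$ for the fibral ones.

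**Complex structure moduli.** For $h^{2,1}>1$ we use the special geometry identities [19]. On the real slice they read
$$\nabla_i\nabla_jS=\tfrac14G_{ij}S+C_{ijk}\nabla^kS\,,\qquad C_{ijk}=\frac{k_{ijk}}{2A}\,,$$
with $\nabla_lC_{ijk}$ totally symmetric. For a unit vector $e$ orthogonal to the ray,
$$C_{exx}=0\,,\qquad C_{eex}\equiv C_e=-\frac{1+\epsilon}{2\sqrt{3(1-2\epsilon)}}\,.$$
Hence $\nabla_e\nabla_eS_\rho=\sigma_\rho\equiv\rho_\parallel/2+C_e\rho_\perp$, and $\nabla_e\nabla_e|\rho|^2=4\sigma_\rho^2+2C_e'\rho_\perp^2$. We obtain
$$\mathcal H=4\sigma_F^2+4\sigma_H^2+2C_e'\Sigma-2\sigma_F\,.$$

Here $C_e'>0$ and $C_e\le-1/(2\sqrt3)$. From (4.4) we have $F_\perp\ge\frac{\sqrt3}2(1-\frac65q)$ and $55^\circ<\theta<60^\circ$. These imply
$$2\sigma_F\le\tfrac{19}{15}q\,,\qquad 4\sigma_H^2\ge\tfrac43q\cos^2(\theta-60^\circ)>1.32\,q\,.$$
It follows that $\mathcal H>0$. This completes the proof of non-degeneracy and of perturbative stability.

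### 6.3 Non-perturbative stability

In the probe approximation, a membrane of tension $T$ can nucleate in AdS₄ if it lowers the vacuum energy by more than $3T/R_{\rm AdS}$ [20]. Let us consider a D6-brane wrapping the divisor above a base curve $\mathcal C$, which shifts $m^A$ by $-\mathcal C^A$. At large volume,
$$T=2e^{K/2}\,t^L\eta_{AB}\mathcal C^At^B\,,\qquad |\delta V|=8e^K\tilde M\,t^L\eta_{AB}\mathcal C^At^B\,.$$
Using $R_{\rm AdS}^{-2}=4e^K|V_0|/3$, its charge-to-tension ratio is
$$\frac{Q}{T}=\frac{|\delta V|R_{\rm AdS}}{3T}=\frac{2|\tilde M|}{\sqrt{3|V_0|}}=\sqrt2\,.$$
This value is independent of $q$ and of the geometry. The same formula gives $Q=T$ for the branches of [5].

The new vacua therefore decay through membrane nucleation, as the AdS instability conjecture predicts [21]. The bounce action for this channel is of order $TR_{\rm AdS}^3\sim n^5p^3$, so the decay rate is exponentially small along the family.

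## A Bounds on the Hessian

Throughout this appendix $0<q\le1/15$. In this range $27-78q+68q^2\le\Delta\le27-78q+71q^2$, and $21.8\le\Delta\le27$.

**Bounds on $\mathcal A$.** We write
$$\mathcal A^2=\tfrac{25}3\left(1-\tfrac{20}9q-\tfrac{16}{27}q^2\right)(1+\delta)^2\,,\qquad \delta=\frac{q(48-376q-64q^2)}{5\Delta}\,.$$
The bounds on $\Delta$ give $q/6\le\delta\le16q/45$. Multiplying out yields the first pair of inequalities in (6.4).

**Bounds on $\epsilon$.** Squaring (4.5) gives
$$3C^2-1=\frac{36q(1-q)\,\Gamma}{\Delta^2}\,,\qquad \Gamma=\frac{162-171q-1668q^2+3500q^3-3200q^4-1024q^5}{9(1-q)}\,.$$
Expanding the quotient shows that
$$18-q-187q^2\le\Gamma\le18-q-170q^2\,.$$
In particular $C>1/\sqrt3$. From (4.2) we have $10\epsilon\le3C^2-1\le648q/\Delta^2$, and so $\epsilon\le q/7$.

**Bounds on $\mathcal B$.** Differentiating (4.2) gives
$$C'=-\frac\vartheta2\,(3C^2-1)\,,\qquad \vartheta=\frac{(10-2\epsilon)(1+\epsilon)^2}{10-6\epsilon+12\epsilon^2+\epsilon^3}\,,$$
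with $1\le\vartheta\le1+3\epsilon$. Substituting this expression together with (4.4) and (4.5),
$$\Delta\,\mathcal B=54-116q-\tfrac{176}3q^2+\tfrac{928}9q^3+\tfrac{256}9q^4-\vartheta\,\Gamma-2\Delta\,\mathcal P^2\,.$$

We bound the three pieces separately:

- the polynomial lies between $54-116q-59q^2$ and $54-116q-51q^2$;
- $18-q-187q^2\le\vartheta\Gamma\le18+7q-170q^2$;
- $0\le\mathcal P\le3q$, so $2\Delta\mathcal P^2\le486q^2$.

Therefore
$$36-123q-375q^2\le\Delta\,\mathcal B\le36-115q+136q^2\,.$$
The upper bound is smaller than $\frac43(27-78q+68q^2)$. The lower bound exceeds $(\frac43-\frac52q)(27-78q+71q^2)$ by at least $48q-665q^2>0$. This proves the second pair of inequalities in (6.4).
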